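\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=3.3cm, right=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{\textsc{Example}}
\newtheorem{question}{Question}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\rho}{\varrho}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\up}{\mu^\star}
\newcommand{\lo}{\mu_\star}
\newcommand{\pol}{\mathfrak{p}^\star}
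\newcommand{\dom}{\mathrm{dom}}

\begin{document}

\title{On the joint range of upper and lower densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\up$ be an upper density in the sense of Leonetti and Tringali, $\lo$ its conjugate, and $\mu$ the induced density. These authors proved that $\mu$ takes every value in $[0,1]$, and asked to what extent this remains true for the pair $(\lo,\up)$ and for the subsets of a given set.

We characterize the closed subsets of the plane that occur as the range of $(\lo,\up)$, and show that the closure of every such range is one of them. We also characterize the density sets $\{(\lo(Y),\up(Y)) : Y\subseteq X\}$ that contain the point $(0,\up(X))$, and we determine all the sets that occur as the range of $\mu$ on the subsets of a set $X$.

In particular, an induced density need not have the Darboux property, even if it extends the asymptotic density, and density sets need be neither convex nor closed. This answers two questions of Leonetti and Tringali.
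\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many of the densities used in number theory obey the same few formal rules, and one would like to know what these rules say about the values that a density can take. Let $\HH$ be one of $\ZZ$, $\NN$, and $\NN^+$. Following P.~Leonetti and S.~Tringali \cite{LT}, we call $\up:\PP(\HH)\to\RR$ an \emph{upper density} if, for all $X,Y\subseteq\HH$, $k\in\NN^+$, and $h\in\NN$:
\begin{enumerate}[label={\rm (\textsc{f}\arabic*)}]
\item\label{F1} $\up(\HH)=1$;
\item\label{F2} $\up(X)\le\up(Y)$ if $X\subseteq Y$;
\item\label{F3} $\up(X\cup Y)\le\up(X)+\up(Y)$;
\item\label{F4} $\up(k\cdot X)=\frac1k\up(X)$;
\item\label{F5} $\up(X+h)=\up(X)$.
\end{enumerate}
If \ref{F2} is weakened to $\up(X)\le 1$, one speaks of an \emph{upper quasi-density}. The \emph{conjugate} of $\up$ is $\lo(X):=1-\up(\HH\setminus X)$, and the \emph{induced} [quasi-]density $\mu$ is the restriction of $\up$ to $\dom(\mu):=\{X:\lo(X)=\up(X)\}$.

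By \cite[Theorem 2]{LT}, the range of every quasi-density is $[0,1]$. The same authors then showed in \cite{LT17} that each of $\up$ and $\lo$, taken separately, attains all intermediate values on the sets lying between two given sets. As far as we know, this is the strongest general result in this direction. They left open two problems that involve $\up$ and $\lo$ at the same time:
\begin{enumerate}[label={\rm (\textsc{q}\arabic*)}]
\item\label{Q1} Must the \emph{density set} $\DD_X(\up):=\{(\lo(Y),\up(Y)):Y\subseteq X\}$ be convex, or closed? See \cite[Question 3]{LT}.
\item\label{Q2} If $X\in\dom(\mu)$, must $\mu$ take every value of $[0,\mu(X)]$ on the subsets of $X$? See \cite[Question 4]{LT} and the final question of \cite{LT17}.
\end{enumerate}
Several special cases have a positive answer. Density sets are closed and convex for the asymptotic density, by G.~Grekos \cite{Grek}, and for certain weighted densities, by G.~Grekos, L.~Mi\v{s}\'ik, and J.~T.~T\'oth \cite{GMT}. The Darboux property \ref{Q2} holds for the Buck density \cite[Theorem 2.1]{PaSa} and for the Banach density \cite[Theorem 4.2]{GLS}. For questions on the values of densities under other axioms, see M.~Di~Nasso and R.~Jin \cite{NJin}, R.~Filip\'ow and J.~Tryba \cite{FT}, and Sz.~Gy.~R\'ev\'esz and I.~Z.~Ruzsa \cite{RR}.

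In this notation, \cite[Theorem 2]{LT} says that the \emph{joint range} $\DD_\HH(\up)$ contains the diagonal of $[0,1]^2$. For upper densities, we complete this to a list of four conditions that are necessary and sufficient for a closed set to be a joint range, or the closure of one (Theorem \ref{th:joint}). We then classify, with no closedness assumption, the density sets containing the corner $(0,\up(X))$ (Theorem \ref{th:sets}), and find all possible ranges of $\mu$ on the subsets of a set (Corollary \ref{cor:ranges}). It follows that \ref{Q1} and \ref{Q2} have negative answers.

\subsection*{Plan of the paper}
The results are stated in \S~\ref{sec:results}. In \S~\ref{sec:darboux} we prove an intermediate value theorem for the pair $(\lo,\up)$, and in \S~\ref{sec:inequality} an inequality that comes from the interplay of coprime moduli. These give the necessary conditions. The matching constructions, and the proofs of the two theorems, are in \S\S~\ref{sec:joint} and \ref{sec:sets}. Finally, \S~\ref{sec:closing} contains examples and two open questions.

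\subsection*{Generalities}
We have $0\in\NN$, and we write $X^c:=\HH\setminus X$ and $k\cdot X+h:=\{kx+h:x\in X\}$. The map $X\mapsto X+1$ identifies the upper [quasi-]densities on $\NN$ with those on $\NN^+$ (see the note at the end of \cite{LT}). So we assume in all proofs that $\HH$ is $\NN$ or $\ZZ$. The sets $k\cdot\HH+h$ with $0\le h<k$, called the \emph{classes} modulo $k$, then partition $\HH$.

We use the following facts from \cite[Propositions 2, 7, and 9]{LT}. If $\up$ is an upper quasi-density, then $0\le\lo\le\up\le1$. If, in addition, $V$ is a union of $n$ classes modulo $k$, then
\begin{equation}\label{eq:classes}
\up(A)\le\up(V)=n/k\quad\text{for all }A\subseteq V.
\end{equation}
We also use that the upper P\'olya density
\[
\pol(X):=\lim_{s\to1^-}\limsup_{n\to\infty}\frac{|X\cap[ns,n]|}{(1-s)n}
\]
is an upper density \cite[Example 8]{LT}. If $X$ has asymptotic density $d$, then $\pol(X)=d$ and $\pol(X^c)=1-d$. Hence an upper density $\up\le\pol$ induces an extension of the asymptotic density.

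\section{Joint ranges and density sets}\label{sec:results}

Let $\Delta:=\{(x,y):0\le x\le y\le1\}$.

\begin{theorem}\label{th:joint}
For a closed set $D\subseteq\Delta$, the following are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{Ja} $D=\DD_\HH(\up)$ for some upper density $\up$ on $\HH$.
\item\label{Jb} $D$ is the closure of $\DD_\HH(\up)$ for some upper density $\up$ on $\HH$.
\item\label{Jc} $D$ satisfies the four conditions below:
\begin{enumerate}[label={\rm (\textsc{j}\arabic*)},ref={\rm (\textsc{j}\arabic*)}]
\item\label{J1} $(t,t)\in D$ for all $t\in[0,1]$;
\item\label{J2} if $(x,y)\in D$, then $(1-y,1-x)\in D$;
\item\label{J3} if $(x,y)\in D$ and $x\le x'\le y'\le y$, then $(x',y')\in D$;
\item\label{J4} for each $(x,y)\in D$ there is $\theta\in[x,y]$ such that $D$ contains the segment from $(0,0)$ to $(\theta,y)$ and the segment from $(x,\theta)$ to $(1,1)$.
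\end{enumerate}
\end{enumerate}
Moreover, the joint range of an upper density satisfies \ref{J1}--\ref{J3}, whether it is closed or not.
\end{theorem}

By the last assertion, if $(x,y)$ lies in the closure of a joint range, then the joint range itself contains every $(x',y')$ with $x<x'\le y'<y$. So the theorem describes all joint ranges up to their boundary points.

For a general set $X$, with $\lo(X)=a$ and $\up(X)=b$, the density set of an upper density lies in the trapezium
\[
T(a,b):=\{(x,y):0\le x\le a,\ x\le y\le b\}.
\]

\begin{definition}
Let $(a,b)\in\Delta$. A set $E\subseteq T(a,b)$ is \emph{$(a,b)$-admissible} if:
\begin{enumerate}[label={\rm (\textsc{e}\arabic*)}]
\item\label{E1} $(0,0)\in E$ and $(a,b)\in E$;
\item\label{E2} if $(x,y)\in E$, $0\le x'\le x$, and $y\le y'\le b$, then $(x',y')\in E$;
\item\label{E3} $E$ contains every $(x,y)\in T(a,b)$ with $y-x\ge1-a$.
\end{enumerate}
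\end{definition}

Such a set contains the left side and the top side of $T(a,b)$, and in particular the corner $(0,b)$.

\begin{theorem}\label{th:sets}
The following hold:
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{Si} Let $\up$ be an upper density on $\HH$, let $X\subseteq\HH$, and set $a:=\lo(X)$ and $b:=\up(X)$. If $(0,b)\in\DD_X(\up)$, then $\DD_X(\up)$ is $(a,b)$-admissible.
\item\label{Sii} Let $\emptyset\ne\Lambda\subseteq\RR$, and for each $\lambda\in\Lambda$ let $E_\lambda$ be an $(a_\lambda,b_\lambda)$-admissible set. Then there are an upper density $\up\le\pol$ on $\HH$ and sets $X_\lambda\subseteq\HH$ such that, for all $\lambda\in\Lambda$,
\[
\lo(X_\lambda)=a_\lambda,\qquad\up(X_\lambda)=b_\lambda,\qquad\DD_{X_\lambda}(\up)=E_\lambda.
\]
\end{enumerate}
\end{theorem}

For instance, a single upper density has all the admissible Borel sets among its density sets. Looking at the diagonal, we get the exact relative form of \cite[Theorem 2]{LT}.

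\begin{corollary}\label{cor:ranges}
Let $(a,b)\in\Delta$ and $R\subseteq[0,1]$. There exist an upper density $\up$ on $\HH$ and a set $X\subseteq\HH$ with $\lo(X)=a$, $\up(X)=b$, and
\[
\{\mu(Y):Y\subseteq X,\ Y\in\dom(\mu)\}=R
\]
if and only if one of the following holds:
\begin{enumerate}[label={\rm (\roman*)}]
\item $a=1$ and $R=[0,1]$;
\item $a=b<1$ and $\{0,a\}\subseteq R\subseteq[0,a]$;
\item $a<b$ and $0\in R\subseteq[0,a]$.
\end{enumerate}
In each case, $\mu$ can be chosen to extend the asymptotic density.
\end{corollary}

Thus, for every $a\in{]0,1[}$, there can be a set $X$ of density $a$ whose subsets have density $0$, density $a$, or no density at all. This answers \ref{Q2}. It will be clear from the proof that $\DD_X(\up)$ can at the same time be neither convex nor closed, which answers \ref{Q1}.

\section{A joint Darboux property}\label{sec:darboux}

As in \cite{LT17}, we move from one set to another by small steps inside residue classes. The van der Corput sequence is a convenient way to organize these steps.

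\begin{lemma}\label{lem:chain}
There is a non-decreasing family $(P_t)_{t\in[0,1]}$ of subsets of $\HH$, with $P_0=\emptyset$ and $P_1=\HH$, such that $\up(A)\le t-s$ whenever $\up$ is an upper quasi-density, $s\le t$, and $A\subseteq P_t\setminus P_s$. Consequently, for all $X\subseteq\HH$ and $t\in[0,1]$,
\begin{equation}\label{eq:slice}
t-(1-\lo(X))\le\lo(X\cap P_t)\le\up(X\cap P_t)\le t.
\end{equation}
\end{lemma}

\begin{proof}
If $n\in\HH$ has $2$-adic expansion $\sum_{i\ge0}\varepsilon_i2^i$, put $\varphi(n):=\sum_{i\ge0}\varepsilon_i2^{-i-1}$. Let $P_t:=\{n:\varphi(n)<t\}$ for $t<1$, and $P_1:=\HH$. The function $\varphi$ maps distinct classes modulo $2^m$ into distinct closed dyadic intervals of length $2^{-m}$, and at most $2^m(t-s)+2$ of these intervals meet $[s,t]$. So the first claim follows from \eqref{eq:classes} as $m\to\infty$. For \eqref{eq:slice}, apply it to $X\cap P_t$ and to $P_t^c$, and note that $(X\cap P_t)^c=X^c\cup P_t^c$.
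\end{proof}

\begin{proposition}\label{prop:sections}
Let $\up$ be an upper density, and let $X\subseteq Y\subseteq\HH$. Then every horizontal or vertical line meets $\{(\lo(A),\up(A)):X\subseteq A\subseteq Y\}$ in a convex set.
\end{proposition}

\begin{proof}
Let $f_1,f_2$ be the functions $\lo,\up$ in either order. Let $A$ and $B$ lie between $X$ and $Y$, with $f_1(A)=f_1(B)=:c$. For $s\in[0,1]$ put $C_s:=(B\cap P_s)\cup(A\setminus P_s)$, and let
\[
C_{s,t}:=\begin{cases}C_s\cup(Y\cap P_t)&\text{if }0\le t\le1,\\ X\cup(C_s\setminus P_{-t})&\text{if }-1\le t\le0.\end{cases}
\]
For fixed $s$, these sets increase with $t$ from $X$ to $Y$. By \ref{F2} and \ref{F3}, we have $|f_i(C)-f_i(C')|\le\up(C\triangle C')$ for all $C,C'\subseteq\HH$. Hence $f_i(C_{s,t})$ is continuous in $(s,t)$, by Lemma \ref{lem:chain}.

It follows that $K:=\{(s,t):f_1(C_{s,t})=c\}$ is compact, and that its fibre over each $s\in[0,1]$ is a non-empty interval. A partition of $K$ into two non-empty compact sets would therefore project to a partition of $[0,1]$ of the same kind. So $K$ is connected. Since $K$ contains $(0,0)$ and $(1,0)$, the function $f_2(C_{s,t})$ takes on $K$ every value between $f_2(A)$ and $f_2(B)$.
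\end{proof}

\begin{corollary}\label{cor:hereditary}
The joint range of an upper density satisfies \ref{J1}--\ref{J3}.
\end{corollary}

\begin{proof}
Condition \ref{J1} is \cite[Theorem 2]{LT}, and \ref{J2} follows by taking complements. Let $(x,y)$ be in the joint range and $x\le x'\le y'\le y$. Proposition \ref{prop:sections}, applied to the points $(x,x)$ and $(x,y)$, shows that $(x,y')$ is in the joint range. Applied to $(x,y')$ and $(y',y')$, it shows the same for $(x',y')$.
\end{proof}

\section{An inequality from coprime moduli}\label{sec:inequality}

Monotonicity plays no role in this section. We fix an upper quasi-density $\up$ and a set $Y\subseteq\HH$, and put $y:=\up(Y)$ and $z:=\up(Y^c)$.

For a periodic function $f$ on $\HH$, let $\EE f$ be its mean value, $\|f\|_1:=\EE|f|$, and $\|f\|_2:=(\EE f^2)^{1/2}$. Let $\EE_qf$ be the function whose value on each class modulo $q$ is the mean of $f$ over that class. Let $u_q$ and $v_q$ be the functions whose values on a class $Q$ modulo $q$ are
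\[
u_q(Q):=q\,\up(Y\cap Q)\quad\text{and}\quad v_q(Q):=q\,\up(Y^c\cap Q).
\]
They take values in $[0,1]$ by \eqref{eq:classes}, and \ref{F3} gives
\begin{equation}\label{eq:submart}
u_q\le\EE_qu_K\quad\text{and}\quad v_q\le\EE_qv_K\qquad\text{whenever }q\mid K.
\end{equation}
The next lemma uses an increment argument of the kind familiar from regularity lemmas.

\begin{lemma}\label{lem:regular}
For every $\varepsilon>0$ there are $\bar y\ge y$, $\bar z\ge z$, and coprime integers $k,l>1/\varepsilon$ such that $\|u_q-\bar y\|_1<\varepsilon$ and $\|v_q-\bar z\|_1<\varepsilon$ for each $q\in\{k,l,kl\}$.
\end{lemma}

\begin{proof}
Put $e(q):=\EE(u_q+v_q)$. By \eqref{eq:submart}, $e(q)\le e(K)$ if $q\mid K$. Let
\[
e_N:=\sup\{e(q):\gcd(q,N)=1\}\quad\text{and}\quad e_\infty:=\inf_{N\ge1}e_N,
\]
and fix $N$ with $e_N<e_\infty+\varepsilon/4$. Fix also an integer $n>8/\varepsilon^2$. For every $M\ge 1$ there is $q$ coprime to $M$ with $e(q)>e_\infty-\varepsilon/4$, and we may multiply $q$ by a large prime. Hence we can choose, one after the other, integers $q_1,\ldots,q_{2n}>1/\varepsilon$ that are pairwise coprime, are coprime to $N$, and satisfy $e(q_i)>e_\infty-\varepsilon/4$. Let $K$ be their product, and set $\bar y:=\EE u_K$ and $\bar z:=\EE v_K$. Then $\bar y\ge y$ and $\bar z\ge z$, by \eqref{eq:submart} with $q=1$.

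Write $m_j:=q_{2j-1}q_{2j}$. By the Chinese remainder theorem, the spaces of $m_j$-periodic functions of mean zero are pairwise orthogonal. So Bessel's inequality yields
\[
\sum_{j=1}^n\bigl(\|\EE_{m_j}u_K-\bar y\|_2^2+\|\EE_{m_j}v_K-\bar z\|_2^2\bigr)\le\|u_K\|_2^2+\|v_K\|_2^2\le2.
\]
Thus, for some $j$, both norms in the $j$-th term are less than $\varepsilon/2$. Let $k:=q_{2j-1}$, $l:=q_{2j}$, and $q\in\{k,l,kl\}$. Then
\[
\|\EE_qu_K-\bar y\|_1\le\|\EE_{kl}u_K-\bar y\|_2<\varepsilon/2,
\]
while \eqref{eq:submart} gives
\[
\|\EE_qu_K-u_q\|_1=\EE u_K-\EE u_q\le e(K)-e(q)<\varepsilon/2.
\]
Hence $\|u_q-\bar y\|_1<\varepsilon$, and the same argument applies to $v_q$.
\end{proof}

\begin{proposition}\label{prop:inequality}
For $s\in[0,1]$, let $g(s):=\inf\{\lo(A):A\subseteq\HH,\ \up(A)\ge s\}$. Then
\[
y\,\frac{g(s)}{s}+z\,\frac{g(t)}{t}\le1\qquad\text{whenever }0<s<y\text{ and }0<t<z.
\]
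\end{proposition}

\begin{proof}
Fix $\sigma_0\in{]s/y,1[}$ and $\tau_0\in{]t/z,1[}$, and let $\varepsilon>0$ satisfy $\sqrt\varepsilon\le\min(\sigma_0y-s,\tau_0z-t)$. Take $\bar y,\bar z,k,l$ from Lemma \ref{lem:regular}. Let $U$ be a union of $\tau k:=\lceil\tau_0k\rceil$ classes modulo $k$, and $V$ a union of $\sigma l:=\lceil\sigma_0l\rceil$ classes modulo $l$.

For a class $Q$ modulo $k$, let $\eta(Q)$ be the mean of $|u_k-\bar y|+|u_{kl}-\bar y|$ over $Q$. With $Q'$ running over the $(1-\sigma)l$ classes modulo $l$ outside $V$, we get from \ref{F3} that
\[
k\,\up(Y\cap V\cap Q)\ge u_k(Q)-\frac1l\sum_{Q'}u_{kl}(Q\cap Q')\ge\sigma\bar y-\eta(Q)\ge\sigma_0y-\eta(Q).
\]
The average of $\eta(Q)$ is less than $2\varepsilon$, so $\eta(Q)\le\sqrt\varepsilon$ for all but at most $2k\sqrt\varepsilon$ classes $Q$.

Suppose that $\eta(Q)\le\sqrt\varepsilon$, and write $Q=k\cdot\HH+h$ and $Y\cap V\cap Q=k\cdot A+h$. Then $\up(A)\ge s$, by \ref{F4} and \ref{F5}, and therefore
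\[
\up(Q\setminus(Y\cap V))=\up(k\cdot A^c+h)=\frac{1-\lo(A)}{k}\le\frac{1-g(s)}{k}.
\]
For the remaining classes we use the bound $1/k$. Summing over $Q\subseteq U$ gives
\[
\up(U\setminus(Y\cap V))\le\tau-\tau g(s)+2\sqrt\varepsilon.
\]
Exchanging the roles of $k$ and $l$, and of $Y$ and $Y^c$, we find in the same way that
\[
\up(V\setminus(Y^c\cap U))\le\sigma-\sigma g(t)+2\sqrt\varepsilon.
\]
The union of these two sets is exactly $U\cup V$, and $\up(U\cup V)=\sigma+\tau-\sigma\tau$ because $k$ and $l$ are coprime. So \ref{F3} implies $\tau g(s)+\sigma g(t)\le\sigma\tau+4\sqrt\varepsilon$. As $\varepsilon\to0^+$, this becomes $g(s)/\sigma_0+g(t)/\tau_0\le1$. It remains to let $\sigma_0\to s/y$ and $\tau_0\to t/z$.
\end{proof}

\section{Upper densities with a prescribed joint range}\label{sec:joint}

We attach to each set a ``rank function'' on the profinite completion $\Zh$ of $\ZZ$, which is the usual setting for Buck's density. Integrals are taken with respect to the Haar probability measure on $\Zh$.

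\begin{lemma}\label{lem:rank}
There are Borel functions $\rho_A:\Zh\to[0,1]$, one for each $A\subseteq\HH$, with the following properties:
\begin{enumerate}[label={\rm (\textsc{r}\arabic*)}]
\item\label{R1} $\rho_\HH=1$, $\rho_{A^c}=1-\rho_A$, and $\rho_A\le\rho_B$ if $A\subseteq B$;
\item\label{R2} $\rho_{A\cup B}=\max(\rho_A,\rho_B)$ at each point where $\rho_A+\rho_B<1$;
\item\label{R3} for $k\in\NN^+$ and $h\in\NN$, we have $\rho_{k\cdot A+h}(k\xi+h)=\rho_A(\xi)$ for all $\xi\in\Zh$, and $\rho_{k\cdot A+h}$ vanishes outside $k\Zh+h$;
\item\label{R4} for each $\alpha\in[0,1]$ there is $V_\alpha\subseteq\HH$ such that $\rho_{V_\alpha}$ is identically $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(n):=\frac12\sin(\log\log n)$ for $n\ge2$. For fixed $k\in\NN^+$ and $h\in\NN$, we have $\ell(kn+h)-\ell(n)\to0$ as $n\to\infty$, and every point of $[-\frac12,\frac12]$ is a cluster point of $(\ell(kn+h))_n$. For $A\subseteq\HH$ and $\xi\in\Zh$, put
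\[
L(A):=\limsup_{n\to\infty}\mathbf 1_A(n)\,|\ell(n)|\quad\text{and}\quad\kappa_A(\xi):=\inf_{q\ge1}L\bigl(A\cap(\xi+q\Zh)\bigr).
\]
The function $L$ is unaffected by finite changes, and satisfies $L(A\cup B)=\max(L(A),L(B))$ and $L(k\cdot A+h)=L(A)$. The infimum defining $\kappa_A$ is a non-increasing limit, along $q=j!$, of locally constant functions of $\xi$. Hence $\kappa_A$ is Borel, $\kappa_{A\cup B}=\max(\kappa_A,\kappa_B)$, and $\max(\kappa_A,\kappa_{A^c})=\kappa_\HH=\frac12$. We define
\[
\rho_A:=\tfrac12+\kappa_A-\kappa_{A^c}.
\]
Then \ref{R1} holds, and $\kappa_A=\min(\rho_A,\frac12)$.

For \ref{R2}, consider a point at which $\rho_A\le\rho_B$ and $\rho_A+\rho_B<1$. There we have $\kappa_{A\cup B}=\kappa_B$ and
\[
\kappa_{A\cap B^c}\le\kappa_A=\rho_A<\min(1-\rho_B,\tfrac12)=\kappa_{B^c}.
\]
Since $B^c=(A\cap B^c)\cup(A\cup B)^c$, it follows that $\kappa_{(A\cup B)^c}=\kappa_{B^c}$. So $\rho_{A\cup B}=\rho_B$ at that point.

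For \ref{R3}, the set $k\xi+h+kq\Zh$ meets $k\cdot A+h$ in $k\cdot(A\cap(\xi+q\Zh))+h$. Up to a finite set, it meets $(k\cdot A+h)^c$ in $k\cdot(A^c\cap(\xi+q\Zh))+h$. This gives the identity. Outside $k\Zh+h$ we have $\kappa_{k\cdot A+h}=0$, and hence $\rho_{k\cdot A+h}=0$.

For \ref{R4}, take $V_\alpha:=\{n\ge2:0<\ell(n)\le\alpha\}$ if $\alpha\le\frac12$, so that $\kappa_{V_\alpha}=\alpha$ and $\kappa_{V_\alpha^c}=\frac12$. If $\alpha>\frac12$, take $V_\alpha:=V_{1-\alpha}^c$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $F:[0,1]\to[0,1]$ be non-decreasing, with $F(0)=0$ and $F(\alpha)+F(1-\alpha)\ge F(1)$ for all $\alpha$. Then
\[
I_F(A):=\int_{\Zh}F(\rho_A(\xi))\,d\xi
\]
satisfies \ref{F2}--\ref{F5}, and $I_F(\HH)=F(1)$.
\end{lemma}

\begin{proof}
Monotonicity and the value at $\HH$ come from \ref{R1}. Axioms \ref{F4} and \ref{F5} come from \ref{R3}, since $\xi\mapsto k\xi+h$ multiplies the measure of each Borel set by $1/k$. Lastly, $F(\rho_{A\cup B})\le F(\rho_A)+F(\rho_B)$ everywhere. Indeed, where $\rho_A+\rho_B<1$ this follows from \ref{R2}, and elsewhere the right-hand side is at least $F(\rho_A)+F(1-\rho_A)\ge F(1)$.
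\end{proof}

We can now prove the first of our theorems.

\begin{proof}[Proof of Theorem \ref{th:joint}]
The last assertion is Corollary \ref{cor:hereditary}, and \ref{Ja} $\Rightarrow$ \ref{Jb} is trivial.

\smallskip
\ref{Jb} $\Rightarrow$ \ref{Jc}. Conditions \ref{J1}--\ref{J3} pass from $\DD_\HH(\up)$ to its closure. (For \ref{J3}, if $(x_n,y_n)\to(x,y)$, replace $x'$ and $y'$ by the nearest points of $[x_n,y_n]$.) By compactness, the points $(x,y)$ that admit a $\theta$ as in \ref{J4} form a closed set. So we may assume that $(x,y)=(\lo(Y),\up(Y))$ for some $Y$, and also that $x<y$. Put $z:=1-x$, and let $g$ be as in Proposition \ref{prop:inequality}.

By \ref{J1}, $g(s)\le s$. By compactness, $(g(s),s')\in D$ for some $s'\ge s$, so \ref{J3} gives $(g(s),s)\in D$ for every $s$. Set
\[
\alpha:=y\sup_{0<s<y}\frac{g(s)}s,\qquad\beta:=z\sup_{0<t<z}\frac{g(t)}t,\qquad\theta:=\max(\alpha,x).
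\]
Then $\alpha\le y$ and $\beta\le z$, and $\alpha+\beta\le1$ by Proposition \ref{prop:inequality}. Thus $\theta\in[x,y]$ and $\beta\le1-\theta\le z$. For $0<\lambda<1$ we obtain
\[
g(\lambda y)\le\lambda\theta\le\lambda y\quad\text{and}\quad g(\lambda z)\le\lambda(1-\theta)\le\lambda z.
\]
By \ref{J3} and closedness, $D$ contains the segments from $(0,0)$ to $(\theta,y)$ and to $(1-\theta,z)$. The symmetry in \ref{J2} maps the latter onto the segment from $(1,1)$ to $(x,\theta)$.

\smallskip
\ref{Jc} $\Rightarrow$ \ref{Ja}. We proceed in three steps.

\smallskip
\textsc{Step 1}: \emph{A parametrization.} For $p\in[0,1]$, let $w_p$ be the largest $w\ge0$ with $(p-w,p+w)\in D$, and put $x_p:=p-w_p$ and $y_p:=p+w_p$. By \ref{J3}, $|w_p-w_q|\le|p-q|$. So $x_p$ and $y_p$ are non-decreasing in $p$, and they both run from $0$ to $1$. By \ref{J2}, $x_{1-p}=1-y_p$.

For $y\in[0,1]$, let $G(y)$ be the least $\theta\in[0,y]$ such that $D$ contains the segment from $(0,0)$ to $(\theta,y)$. It exists by \ref{J1} and closedness. As $G(\lambda y)\le\lambda G(y)$ for $0\le\lambda\le1$, the function $G$ is non-decreasing, and so is $m_p:=\max(x_p,G(y_p))$.

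Let $\theta$ be given by \ref{J4} for the point $(x_p,y_p)$. Then $\theta\ge m_p$, and $1-\theta\ge m_{1-p}$ by \ref{J2}. Hence $m_p\le1-m_{1-p}\le y_p$. We define
\[
\theta_p:=\tfrac12(m_p+1-m_{1-p})\in[m_p,y_p].
\]
This is non-decreasing in $p$, and $\theta_p+\theta_{1-p}=1$. Moreover, \ref{J3} gives
\begin{equation}\label{eq:segment}
(\lambda\theta_p,\lambda y_p)\in D\qquad\text{for all }\lambda,p\in[0,1].
\end{equation}

\textsc{Step 2}: \emph{The upper density.} For $0<p\le1$ and $0\le\alpha\le 1$, let
\[
F_p(\alpha):=\begin{cases}y_p&\text{if }\alpha\ge p,\\ y_p\theta_\alpha&\text{if }1-p<\alpha<p,\\ 0&\text{otherwise.}\end{cases}
\]
This function is non-decreasing and vanishes at $0$. Also $F_p(\alpha)+F_p(1-\alpha)\ge y_p$, because either one of $\alpha$ and $1-\alpha$ is at least $p$, or both lie in ${]1-p,p[}$. Write $I_p:=I_{F_p}$. Axioms \ref{F2}--\ref{F5} are preserved by suprema, and $y_1=1$. So, by Lemma \ref{lem:integral},
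\[
\up:=\sup_{0<p\le1}I_p
\]
is an upper density.

We have $F_p(\alpha)=y_p$ for $p\le\alpha$, and $F_p(\alpha)\le\theta_\alpha\le y_\alpha$ for $p>\alpha$. Hence $\up(V_\alpha)=y_\alpha$, and likewise $\lo(V_\alpha)=1-y_{1-\alpha}=x_\alpha$. Every $(x,y)\in D$ satisfies $x_\alpha\le x\le y\le y_\alpha$ with $\alpha:=\frac12(x+y)$. Therefore $D\subseteq\DD_\HH(\up)$, by Corollary \ref{cor:hereditary}.

\smallskip
\textsc{Step 3}: \emph{The reverse inclusion.} Let $D^+:=D\cup\{(x,y)\in[0,1]^2:x\ge y\}$. This set is closed and has the symmetry \ref{J2}. By \ref{J3}, it is stable under increasing $x$ and decreasing $y$ within $[0,1]^2$. We claim that
\begin{equation}\label{eq:pq}
(1-I_q(A^c),I_p(A))\in D^+\qquad\text{for all }A\subseteq\HH\text{ and }p,q\in{]0,1]}.
\end{equation}
By the symmetry, we may exchange $(p,A)$ with $(q,A^c)$, and so assume $p\le q$.

If $p+q\le1$, then $I_p(A)\le y_p$ and $1-I_q(A^c)\ge1-y_q=x_{1-q}\ge x_p$, which gives \eqref{eq:pq}. If $p+q>1$, then
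\begin{equation}\label{eq:pointwise}
\frac{\theta_p}{y_p}F_p(\alpha)+F_q(1-\alpha)\le1\qquad\text{for all }\alpha\in[0,1].
\end{equation}
This is clear when $F_p(\alpha)=0$. Otherwise $\alpha\ge p$ or $\alpha>1-p$, and in both cases $1-\alpha<q$. So the second term is at most $\theta_{1-\alpha}=1-\theta_\alpha$, while the first is at most $\theta_\alpha$. Now put $\lambda:=I_p(A)/y_p\in[0,1]$. Integrating \eqref{eq:pointwise} with $\alpha=\rho_A(\xi)$ gives $1-I_q(A^c)\ge\lambda\theta_p$, and \eqref{eq:pq} follows from \eqref{eq:segment}.

Taking suprema over $p$ and $q$ in \eqref{eq:pq}, we get $(\lo(A),\up(A))\in D^+\cap\Delta=D$.
\end{proof}

\section{Upper densities with prescribed density sets}\label{sec:sets}

We start from a variant, adapted to dilations, of the classical independent families of Fichtenholz, Kantorovich, and Hausdorff.

\begin{lemma}\label{lem:independent}
There are sets $W_\omega\subseteq\NN^+$, one for each $\omega\in\RR^3$, with the following property. Let $S\subseteq\QQ^+$ and $\Omega\subseteq\RR^3$ be finite and non-empty, and let $\chi:S\times\Omega\to\{0,1\}$. Then there are $\eta>0$ and arbitrarily large $N$ such that, for all $(r,\omega)\in S\times\Omega$, the indicator function of $W_\omega$ equals $\chi(r,\omega)$ at all integers of $[N/r,(1+\eta)N/r]$.
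\end{lemma}

\begin{proof}
Consider the families $(B_r)_{r\in S}$, where $S\subseteq\QQ^+$ is finite and non-empty, and each $B_r$ is a finite (possibly empty) union of boxes of $\RR^3$ with rational vertices. There are countably many of them. List them so that each occurs infinitely often. For each $S$, fix $\eta>0$ such that $1+\eta<r'/r$ for all $r<r'$ in $S$.

At step $j$, take the $j$-th family $(B_r)_{r\in S}$. Choose $N_j\ge j$ so large that the pairwise disjoint intervals $[N_j/r,(1+\eta)N_j/r]$, $r\in S$, lie to the right of all intervals used before. Put the integers of the interval indexed by $r$ into $W_\omega$ if and only if $\omega\in B_r$. The lemma follows, since every subset of a finite set $\Omega$ is cut out by a finite union of rational boxes.
\end{proof}

Now let $(E_\lambda)_{\lambda\in\Lambda}$ be as in Theorem \ref{th:sets}\ref{Sii}. In this section, $x_p$ and $y_p$ denote the coordinates of a point $p\in\RR^2$. For $\lambda\in\Lambda$ and $p\in E_\lambda$, put
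\[
X_\lambda:=W_{(\lambda,a_\lambda,b_\lambda)}\quad\text{and}\quad Y_{\lambda,p}:=X_\lambda\cap W_{(\lambda,p)}.
\]
We define $\up$ by coverings, as one does for outer measures. A \emph{tile} consists of a sign, an element $\lambda\in\Lambda$, an \emph{index} $p\in E_\lambda$, a \emph{slope} $r\in\QQ^+$, and a \emph{shift} $h\in\QQ$. A positive tile covers the set $r\cdot Y_{\lambda,p}+h\subseteq\QQ$ and costs $y_p/r$. A negative tile covers $r\cdot Y_{\lambda,p}^c+h$ and costs $(1-x_p)/r$. For a finite set $\TT$ of tiles, let $[\TT]$ be the union of the sets they cover and $c(\TT)$ the sum of their costs. For $A\subseteq\HH$, let
\[
c_A(\TT):=c(\TT)+\pol(A\setminus[\TT])\quad\text{and}\quad\up(A):=\inf_{\TT}c_A(\TT).
\]
Then $\up$ is monotone and subadditive, and
\begin{equation}\label{eq:upper}
\up\le\pol,\qquad\up(Y_{\lambda,p})\le y_p,\qquad\up(Y_{\lambda,p}^c)\le1-x_p.
\end{equation}
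For $k\in\NN^+$ and $j\in\NN$, the substitution $(r,h)\mapsto(kr,kh+j)$ is a bijection on tiles. It divides costs by $k$ and replaces $[\TT]$ by $k\cdot[\TT]+j$. Since $\pol$ satisfies \ref{F4} and \ref{F5}, so does $\up$.

We need lower bounds. Fix $\lambda$, and write $E,a,b,X,Y_p$ for $E_\lambda,a_\lambda,b_\lambda,X_\lambda,Y_{\lambda,p}$. Put $e:=(a,b)$, so that $Y_e=X$. Call a tile \emph{principal} if it belongs to this $\lambda$ and has slope $1$. A \emph{clash} is a pair formed by a negative principal tile, of index $q$ say, and a positive principal tile of index $q$ or $e$. Note that a negative principal tile costs at least $1-a$, and that a clash costs at least $(1-x_q)+y_q\ge1$.

\begin{lemma}\label{lem:clash}
Let $\TT$ be a finite set of tiles containing no clash, and let $c'$ be the total cost of its non-principal tiles. Then $\pol(\HH\setminus[\TT])\ge1-c'$.
\end{lemma}

\begin{proof}
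If $\TT$ has no negative principal tile, let $J:=\emptyset$. Otherwise, let $J$ consist of $e$ and the indices of the negative principal tiles of $\TT$. By hypothesis, no positive principal tile of $\TT$ has its index in $J$.

Given $u\in[0,1[$, call a non-principal tile of $\TT$ with index $p$ \emph{active} if it is positive and $u<x_p$, or if it is negative and $u\ge x_p$. For $u$ uniformly distributed, this has probability $x_p\le y_p$ in the first case and $1-x_p$ in the second. So we can fix $u$ for which the reciprocals of the slopes of the active tiles have sum at most $c'$.

Let $S$ consist of $1$ and the slopes occurring in $\TT$. Let $\Omega$ consist of $(\lambda,e)$ and of the points $(\lambda',p)$ and $(\lambda',a_{\lambda'},b_{\lambda'})$, for all pairs $(\lambda',p)$ occurring in $\TT$. If $(r,\lambda')=(1,\lambda)$, let $\chi(r,(\lambda',p))=1$ exactly when $p\in J$. Otherwise, let $\chi(r,(\lambda',p))=1$ exactly when $u<x_p$. In both cases, the value $1$ at $(\lambda',p)$ forces the value $1$ at $(\lambda',a_{\lambda'},b_{\lambda'})$. Hence, with $\eta$ and $N$ as in Lemma \ref{lem:independent}, the indicator function of $Y_{\lambda',p}$ equals $\chi(r,(\lambda',p))$ at all integers of $[N/r,(1+\eta)N/r]$.

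Let $C$ bound the absolute values of the shifts in $\TT$. By the above, the interval $[N+C,(1+\eta)N-C]$ is met neither by a principal tile of $\TT$ nor by an inactive one. On the other hand, a tile of slope $r$ covers at most $L/r+1$ points of an interval of length $L$. So, for fixed $s\in{](1+\eta)^{-1},1[}$ and $n:=\lfloor(1+\eta)N\rfloor$, we have
\[
|(\HH\setminus[\TT])\cap[ns,n]|\ge(1-c')(1-s)n-O(1).
\]
Since $N$ can be arbitrarily large, the claim follows from the definition of $\pol$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
\ref{Si} Write $\DD:=\DD_X(\up)$. Condition \ref{E1} is obvious. Since $(0,b)\in\DD$, Proposition \ref{prop:sections} shows that $\DD$ contains the left side and the top side of $T(a,b)$. Given $(x,y)\in\DD$ and $x',y'$ as in \ref{E2}, the same proposition yields first $(x,y')\in\DD$ and then $(x',y')\in\DD$. Finally, let $(x,y)\in T(a,b)$ with $y-x\ge1-a$. By \eqref{eq:slice}, we have $\lo(X\cap P_y)\ge x$ and $\up(X\cap P_y)\le y$. So $(x,y)\in\DD$, by \ref{E2}.

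\smallskip
\ref{Sii} We keep the notation introduced above. For every $\TT$ we have $c_\HH(\TT)\ge1$, either because $\TT$ contains a clash or by Lemma \ref{lem:clash}. Thus $\up$ is an upper density.

Let $p\in E$ and let $\TT$ be any finite set of tiles. Add to $\TT$ the negative principal tile of index $p$ and shift $0$, which covers $Y_p^c$. If the enlarged set has no clash, then $c_{Y_p}(\TT)\ge1$ by Lemma \ref{lem:clash}. If $\TT$ itself has a clash, then $c(\TT)\ge1$. In the remaining case, $\TT$ contains a positive principal tile of index $p$ or $e$, and $c(\TT)\ge y_p$. Together with \eqref{eq:upper}, this proves that $\up(Y_p)=y_p$.

Now add instead the positive principal tile of index $p$ and shift $0$. By the same reasoning, either $c_{Y_p^c}(\TT)\ge1$, or $\TT$ contains a negative principal tile of some index $q$ with $p\in\{q,e\}$. Such a tile costs $1-x_q\ge1-x_p$. Hence $\lo(Y_p)=x_p$. In particular, $\lo(X)=a$, $\up(X)=b$, and $E\subseteq\DD_X(\up)$.

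For the reverse inclusion, let $Z\subseteq X$, put $(x,y):=(\lo(Z),\up(Z))\in T(a,b)$, and suppose for a contradiction that $(x,y)\notin E$. By \ref{E1}--\ref{E3}, we have $x>0$, $y<b$, and $y-x<1-a$. Choose $\delta>0$ with
\[
\delta<x,\qquad y+\delta<b,\qquad y-x+2\delta<1-a.
\]
Consider any finite sets of tiles $\TT$ and $\TT'$ such that
\begin{equation}\label{eq:cheap}
c_Z(\TT)<y+\delta\quad\text{and}\quad c_{Z^c}(\TT')<1-x+\delta.
\end{equation}
Both bounds are less than $1$, so neither $\TT$ nor $\TT'$ contains a clash. The first is less than $b$, so $\TT$ has no positive principal tile of index $e$. Also,
\begin{equation}\label{eq:total}
c_\HH(\TT\cup\TT')\le c_Z(\TT)+c_{Z^c}(\TT')<1+(1-a).
\end{equation}

The set $\TT'$ contains a negative principal tile. Otherwise we could add to it the positive principal tile of index $e$ and shift $0$ without creating a clash, and Lemma \ref{lem:clash} would give $c_{Z^c}(\TT')\ge c_{X^c}(\TT')\ge1$. This negative tile costs at least $1-a$. By \eqref{eq:total} and Lemma \ref{lem:clash}, it follows that $\TT\cup\TT'$ contains a clash. The clash costs at least $1$, so \eqref{eq:total} leaves no room for a second negative principal tile in $\TT\cup\TT'$. Thus the negative tile of the clash is in $\TT'$, and its positive tile must be in $\TT$.

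We have shown the following. Whenever \eqref{eq:cheap} holds, $\TT'$ has exactly one negative principal tile, of index $q(\TT')$ say, and $\TT$ has a positive principal tile of index $q(\TT')$.

Keeping $\TT$ fixed, we see that $q(\TT')$ takes only finitely many values. So there are $q\in E$ and a sequence $(\TT_n')$, satisfying the second inequality of \eqref{eq:cheap}, such that $q(\TT_n')=q$ for all $n$ and $c_{Z^c}(\TT_n')\to1-x$. This gives $1-x\ge1-x_q$. Moreover, every $\TT$ satisfying the first inequality of \eqref{eq:cheap} has a positive principal tile of index $q$, so $y\ge y_q$. Hence $(x,y)\in E$ by \ref{E2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranges}]
If $a=1$, then $\mu(X\cap P_t)=t$ for all $t\in[0,1]$, by \eqref{eq:slice}. The necessity of the other conditions follows from monotonicity and from the choices $Y=\emptyset$ and $Y=X$. Conversely, in each of the three cases the set
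\[
E:=\{(x,y)\in T(a,b):x<y\}\cup\{(t,t):t\in R\}
\]
is $(a,b)$-admissible, and Theorem \ref{th:sets}\ref{Sii} applies.
\end{proof}

\section{Closing remarks}\label{sec:closing}

For $0<a=b<1$ and $R=\{0,a\}$, the set $E$ in the last proof is neither convex nor closed. For a suitable $R$, it is not even a Borel set. Convexity and closedness can also fail when $X=\HH$.

\begin{example}
The set $\{(x,y)\in\Delta:y\le\frac12\text{ or }x\ge\frac12\}$ is not convex. It satisfies \ref{J1}--\ref{J4}, with $\theta=x$ in the first case and $\theta=y$ in the second, so it is a joint range. In contrast, the union of the diagonal and $\{(x,y):\frac13\le x\le y\le\frac23\}$ satisfies \ref{J1}--\ref{J3} but is not a joint range, because \ref{J4} fails at $(\frac13,\frac23)$.
\end{example}

\begin{example}
Let $F(\alpha):=\alpha$ for $\alpha\le\frac12$ and $F(\alpha):=1$ otherwise. Then $\up:=I_F$ is an upper density, by Lemma \ref{lem:integral}. Since $F(\alpha)+F(1-\alpha)<\frac32$ for all $\alpha$, we have $\up(A)-\lo(A)<\frac12$ for all $A$. Yet $(\lo(V_\alpha),\up(V_\alpha))=(0,\alpha)$ for every $\alpha<\frac12$. So the joint range is not closed.
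\end{example}

While \eqref{eq:slice} and Proposition \ref{prop:inequality} hold for all upper quasi-densities, monotonicity cannot be dropped from Theorem \ref{th:joint} or Proposition \ref{prop:sections}.

\begin{example}
Let $\nu:=I_F$ with $F(\alpha):=\alpha$, so that $\nu$ is an upper density with $\nu(A)+\nu(A^c)=1$. Let $\mathcal I$ be the family of all $A\subseteq\HH$ with $\rho_A\le\frac14$ everywhere. It is closed under taking subsets, and $A\in\mathcal I$ if and only if $k\cdot A+h\in\mathcal I$. Hence the function $\up$ equal to $2\nu$ on $\mathcal I$ and to $\nu$ elsewhere is an upper quasi-density. A point $(x,y)$ of its joint range with $x<\frac12$ satisfies $y=x$ or $y=2x$. So the joint range misses $(\frac14,\frac38)$, although it contains $(\frac14,\frac12)$, which is attained at $V_{1/4}$.
\end{example}

Our results do not amount to a description of every density set. Two cases remain.

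\begin{question}
Let $D\subseteq\Delta$ be closed and satisfy \ref{J1}--\ref{J4}. Which subsets of the boundary of $D$ can be missing from a joint range whose closure is $D$?
\end{question}

If $\up$ is an upper density and $\lo(X)=1$, then $\DD_X(\up)=\DD_\HH(\up)$. So the other case is the following.

\begin{question}
Which sets not containing $(0,\up(X))$ occur as $\DD_X(\up)$, for an upper density $\up$ and a set $X$ with $\lo(X)<1$?
\end{question}

\end{document}
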